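# Aggregating Forecasters with Overlapping Information: Efficiency Without Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Means of calibrated predictions waste information. The efficient aggregator, which wastes none, is the conditional expectation of the outcome given the predictions. We show that it can be found without a parametric model and without observing any outcome, provided that the forecasters' information is built from independent pieces. The pieces may be shared in any pattern, and neither the pattern nor their distributions need be known. For both real-valued and probability predictions, an explicit recursion recovers the efficient aggregator from the joint distribution of the predictions. With $N$ forecasters and $n$ unresolved past questions, the recursion has sampling error $O(\sqrt{\log(2N)/n})$ and yields an asymptotically efficient aggregator. We also separate information from error. Under Gaussian error of known variance, the minimax excess risk for real-valued predictions is $n^{-1+o(1)}$, and observing the outcomes would not improve the exponent. For probability predictions it tends to zero, but at no polynomial rate.

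## 1. INTRODUCTION

Two credit analysts may quote the same default probability because they read the same report, or because separate investigations pointed the same way. In the first case the second opinion adds nothing. In the second it should move the decision-maker further from the base rate. A mean treats the two cases alike. Satopää (2017) turned this observation into a theorem: if calibrated forecasters with finite information sets sometimes disagree, then no aggregator that stays strictly between their extreme predictions uses their information efficiently.

His paper closes with two constructive problems. The first is to find an efficient aggregator in practice, for which he suggests a parametric model. The second is to aggregate predictions that differ because of error as well as information.

Neither problem can be solved from a single set of predictions, because one set does not show how the information overlaps. The usual remedy is to regress past outcomes on past predictions. Outcomes, however, are often the scarce part of the data. Long-range questions resolve after decades, and many diagnoses and risk assessments are never verified. Can the efficient aggregator be learned from past predictions alone?

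The answer is known to be yes when the information is Gaussian or does not overlap. We show that it is yes for every pattern of overlap, with no parametric assumption, in the two standard models of overlapping information.

The argument rests on one observation. Reweight the past questions by an exponential function of the predictions, taking log-odds if the predictions are probabilities. Each forecaster then remains calibrated up to a single additive constant, and that constant does not depend on the weight given to the forecaster's own prediction. The weights can therefore be introduced one forecaster at a time. At each step the average outcome found so far recalibrates the next forecaster, who in turn supplies the next average outcome.

Section 2 describes the models and earlier work. The results then come in two parts.

a) Section 3 treats calibrated predictions. Theorem 3.3, the main result, recovers the efficient aggregator from their joint distribution. Theorem 3.4 gives a finite-sample version in which the number of forecasters enters the estimation error only through its logarithm.

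b) Section 4 treats noisy predictions. Theorem 4.1 gives three conditions, each of which separates error from information. Theorem 4.2 measures the cost of not observing outcomes under Gaussian error.

Section 5 discusses the limits of the results. All proofs are in the Appendix.

## 2. PARTIAL INFORMATION FRAMEWORK

### 2.1 Predictions and Outcome

There are $N$ forecasters and an outcome $Y$ with mean $\mu_0$. For each $T\subseteq\{1,\dots,N\}$, let $S_T$ be the piece of information known to exactly the forecasters in $T$. Any piece may be trivial. Forecaster $j$ has the information set $\mathcal F_j=\sigma(S_T:T\ni j)$ and reports the calibrated prediction $X_j=\mathbb E(Y\mid\mathcal F_j)$.

**Assumption 2.1.** One of the following holds.

- **(A) Additive model.** $Y=\mu_0+\sum_T S_T$, where the pieces are independent real variables with mean zero and finite variance. Put $h(x)=x$.
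- **(E) Evidence model.** $Y\in\{0,1\}$, $0<\mu_0<1$, and the pieces are conditionally independent given $Y$. The two conditional laws of each piece are mutually absolutely continuous. Put $h(x)=1/(1+e^{-x})$.

Call $L_j=h^{-1}(X_j)$ the *score* of forecaster $j$, and write $L=(L_1,\dots,L_N)$. If $\Lambda_T$ denotes the log-likelihood ratio of $S_T$, then

$$
L_j=\mu_0+\sum_{T\ni j}S_T\quad\text{in (A)},\qquad
L_j=\operatorname{logit}\mu_0+\sum_{T\ni j}\Lambda_T\quad\text{in (E)}. \tag{1}
$$

**Assumption 2.2.** $M(t)=\mathbb E\,e^{t\cdot L}$ is finite in a neighborhood of $t=0$.

This covers finite information sets as well as Gaussian pieces. The decision-maker knows which of (A) and (E) applies, but does not know $\mu_0$, which pieces are trivial, or how the others are distributed. A base rate that varies across questions and is hidden from the decision-maker can be treated as a piece known to all forecasters.

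### 2.2 Efficient Aggregators

Following Satopää (2017), the *efficient aggregator* is

$$\mathcal X''=\mathbb E(Y\mid X_1,\dots,X_N)=:f(L).$$

The *excess risk* of another aggregator $g(L)$ is

$$\mathcal E(g)=\mathbb E[(Y-g(L))^2]-\mathbb E[(Y-f(L))^2]=\mathbb E[(g(L)-f(L))^2].$$

An *archive* consists of $n$ independent copies of the vector of reported predictions. It contains no outcomes. We say that some data *determine* the efficient aggregator if any two models of the same type that agree on those data have the same efficient aggregator, almost surely.

### 2.3 Literature Review

The closest earlier result is Gaussian. In the partial information model of Satopää, Pemantle and Ungar (2016), the efficient aggregator depends only on a covariance matrix. Satopää, Jensen, Pemantle and Ungar (2017) estimate that matrix from predictions without outcomes. The other known case is (E) with no overlap. There the aggregator depends only on $\mu_0$, which is the average prediction (see Chen, Peng and Tang, 2026).

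Model (E) is the partial evidence model of Babichenko and Garber (2021). Their learner sees each outcome, and they characterize when it can approach the posterior given all the pieces. Model (A) is studied by Frongillo, Monroe, Neyman and Waggoner (2025), who recover the pooled information by asking the forecasters additional questions. Arieli, Babichenko and Smorodinsky (2018) and Neyman and Roughgarden (2022) show how little can be guaranteed from one set of predictions. Lin and Chen (2023) show that unrestricted information structures require exponentially many samples in $N$, even with outcomes. Guo, Li and Mu (2026) study worst-case aggregation of calibrated predictions.

Learning without outcomes goes back to Dawid and Skene (1979), who assume conditionally independent observers. Jaffe et al. (2016) allow dependence within disjoint groups. Kotlarski (1967) and Székely and Rao (2000) recover the laws of independent summands from linear forms in them. We do not recover the pieces, and in general this is impossible: three forecasters can have seven Gaussian pieces, but their covariance matrix has only six free entries.

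Several of our tools are borrowed. Exponential reweighting preserves independence, a fact used in independent component analysis (Goyal, Vempala and Xiao, 2014). Shifting log-odds to correct a base rate is standard (Saerens, Latinne and Decaestecker, 2002). Section 4 takes the empirical Bayes viewpoint of Robbins (1956) and Jiang and Zhang (2009), and one of its lower bounds uses moment matching as in Cai and Low (2011). To our knowledge, the recursion below and the identification it gives under arbitrary overlap are new.

## 3. AGGREGATING CALIBRATED PREDICTIONS

### 3.1 Calibration Alone

Calibration fixes $\mathbb E[Yg(X_j)]=\mathbb E[X_jg(X_j)]$ for every bounded $g$. This is enough to fit the best aggregator of the form $\sum_jg_j(X_j)$ without outcomes. Such an aggregator can nevertheless miss almost everything.

**Example 3.1.** Let $C,D_1,\dots,D_N$ be independent fair coins with values in $\{0,1\}$, and let $Y=C+\sum_jD_j$. Forecaster $j$ sees $C$ and $D_j$, so that $x_j:=X_j-\mu_0=C+D_j-1$. The predictions reveal $C$, and hence $Y$, unless every $x_j$ is zero. That event has probability $2^{-N}$, so $\mathcal X''$ explains the fraction

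$$1-\frac{(N-1)^2}{2^N(N+1)}$$

of the variance of $Y$.

Now let $Y'=\mu_0+\frac2{N+1}\sum_jx_j$. Since $\mathbb E(x_k\mid x_j)=x_j/2$ for $k\ne j$, we have $\mathbb E(Y'\mid X_j)=X_j$. Thus $Y-Y'$ is orthogonal to every $\sum_jg_j(X_j)$, and $Y'$ is the best aggregator of that form. It is also the aggregator prescribed by the Gaussian model. It explains only the fraction $4N/(N+1)^2$ of the variance.

Finally, if the outcome were $Y'$, the same predictions would still be calibrated and the efficient aggregator would be $Y'$. Calibration and the law of the predictions therefore do not determine $\mathcal X''$ without some condition such as Assumption 2.1.

### 3.2 Sequential Recalibration

Fix an open cube $U$ centered at zero on which $M(2t)$ is finite. For $t\in U$ define the tilted expectation and the tilted mean outcome by

$$\mathbb E_t[W]=\frac{\mathbb E[We^{t\cdot L}]}{M(t)},\qquad m(t)=\mathbb E_t[Y].$$

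**Lemma 3.2.** *For each $j$ and $t\in U$ there is a constant $\gamma_j(t)$, not depending on $t_j$, such that*

$$\mathbb E_t(Y\mid\mathcal F_j)=h\big(L_j+\gamma_j(t)\big).$$

Write $t^{(j)}=(t_1,\dots,t_j,0,\dots,0)$, so that $t^{(0)}=0$ and $t^{(N)}=t$.

**Theorem 3.3 (Efficiency Without Outcomes).** *Suppose Assumptions 2.1 and 2.2 hold, and let $t\in U$. Put $v_0=\mathbb E[X_1]$. For $j=1,\dots,N$, define $\gamma_j$ and then $v_j$ by*

$$
\mathbb E_{t^{(j-1)}}\big[h(L_j+\gamma_j)\big]=v_{j-1},\qquad
v_j=\mathbb E_{t^{(j)}}\big[h(L_j+\gamma_j)\big]. \tag{2}
$$

*Then the following hold.*

1. *Each $\gamma_j$ exists and is unique, and $v_N=m(t)$.*
2. *The efficient aggregator is the unique square-integrable $f(L)$ satisfying*
$$\mathbb E\big[f(L)e^{t\cdot L}\big]=M(t)\,m(t)\qquad\text{for all }t\in U.$$

*In particular, the joint distribution of the predictions determines the efficient aggregator.*

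The recursion (2) involves neither the outcome nor the pieces. It solves $N$ monotone equations in one unknown, although there may be $2^N$ pieces with unrelated distributions. In the additive model it reduces to

$$m(t)=\mu_0+\sum_{j=1}^N\Big(\mathbb E_{t^{(j)}}[X_j]-\mathbb E_{t^{(j-1)}}[X_j]\Big).$$

In the evidence model, $f$ and the law of $L$ specify the entire joint distribution of outcome and predictions. The accuracy of any aggregator under any scoring rule is then determined as well.

*Remark.* The theorem extends to predictive distributions over finitely many categories. Let $Y$ be the vector of category indicators, $L_j$ the log-odds against a reference category, and $h$ the multinomial logistic map, and let $t_j$ and $\gamma_j$ be vectors. The proof is the same. Uniqueness of $\gamma_j$ follows from $(h(a)-h(b))\cdot(a-b)>0$ for $a\ne b$.

### 3.3 Finite Archives

Let $L^1,\dots,L^n$ be the archived scores. Let $\hat M$ and $\hat m$ be computed as above, with the empirical distribution in place of the law of $L$. For $K\ge1$, let $\mathcal G_K$ consist of the aggregators

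$$g_\lambda(l)=\int_{\|t\|_1\le1}e^{t\cdot l}\,\lambda(dt),$$

where $\lambda$ is a signed measure with total variation norm at most $K$. These aggregators contain interactions of every order. Choose $\hat g\in\mathcal G_K$ to minimize, to within $1/n$, the convex criterion

$$\frac1n\sum_{i=1}^ng_\lambda(L^i)^2-2\int\hat M(t)\hat m(t)\,\lambda(dt). \tag{3}$$

This is least squares, with the only term that involves outcomes supplied by (2).

**Theorem 3.4.** *Suppose Assumption 2.1 holds, $Y\in[0,1]$, and $|L_j|\le B$ for all $j$, where $B\ge1$. There is a constant $C$, depending only on $B$, such that*

$$\mathbb E\sup_{\|t\|_1\le1}|\hat m(t)-m(t)|\le C\sqrt{\frac{\log(2N)}n}$$

*and*

$$\mathbb E\,\mathcal E(\hat g)\le\inf_{g\in\mathcal G_K}\mathcal E(g)+CK^2\sqrt{\frac{\log(2N)}n}.$$

*If $K=n^{1/8}$, then $\mathbb E\,\mathcal E(\hat g)\to0$ for every such model.*

Errors do not build up with the number of steps in (2). They depend on the total size $\|t\|_1$ of the tilt, so the estimation error can be small even when forecasters far outnumber questions.

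## 4. AGGREGATING NOISY PREDICTIONS

### 4.1 Separating Error from Information

Suppose now that the reported scores are

$$\tilde L_j=L_j+\epsilon_j.$$

The errors are independent of each other and of the outcome and pieces, and their moment generating functions are finite near zero. The efficient aggregator becomes $\mathbb E(Y\mid\tilde L)$.

The law of $\tilde L$ need not determine it. In the additive model a private piece $S_{\{j\}}$ can be removed from the outcome and counted as error, and the reports do not change. The next theorem shows that this difficulty concerns the forecasters one at a time.

**Theorem 4.1.** *Suppose Assumption 2.1 holds and the scores $L_j$ are bounded. Then $\mathbb E(Y\mid\tilde L)$ is determined by the law of $\tilde L$ together with any one of the following:*

1. *the distributions of the errors;*
2. *the knowledge that the errors are centered Gaussian, with unknown and possibly unequal variances;*
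3. *the individual track records, that is, the $N$ bivariate laws of $(\tilde L_j,Y)$.*

Item 2 requires no outcomes. Item 3 requires outcomes, but no two forecasters need ever be scored on the same question.

### 4.2 The Cost of Not Seeing Outcomes

Fix $N$, $B\ge1$ and $\sigma>0$, and let the errors be $\mathcal N(0,\sigma^2)$ with $\sigma$ known. Let $\mathcal P$ be the class of all additive models, or of all evidence models, with $Y\in[0,1]$ and $|L_j|\le B$. Write $f_P(\tilde L)=\mathbb E_P(Y\mid\tilde L)$. The minimax excess risk is

$$R_n=\inf_{\hat f}\ \sup_{P\in\mathcal P}\ \mathbb E_P\Big[\big(\hat f(\tilde L)-f_P(\tilde L)\big)^2\Big],$$

where $\hat f$ is built from an archive of $n$ noisy reports and $\tilde L$ is a new report.

**Theorem 4.2.** *There are constants $c,C>0$, depending only on $N$, $B$ and $\sigma$, such that the following hold.*

1. *In the additive model,*
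$$c/n\le R_n\le n^{-1+o(1)}.$$
*The lower bound holds even if the archive includes the outcomes.*

2. *In the evidence model,*
$$\exp\Big(-\frac{C\log n}{\log\log n}\Big)\le R_n\le\exp\Big(-\frac{c\log n}{\log\log n}\Big).$$
*The upper bound holds for all large $n$, and the lower bound for infinitely many $n$.*

For real-valued predictions, then, outcomes do not improve the exponent of the learning rate, although the class is nonparametric and includes every pattern of overlap. For noisy probabilities, learning without outcomes is uniformly consistent but slow. Overlap is not the cause, since the lower bound uses a single piece known to everyone. The difficulty lies in removing Gaussian error from inside the logistic function.

## 5. DISCUSSION

A mean cannot distinguish agreement due to shared information from agreement due to separate evidence. Across many questions the two leave different patterns of dependence among the predictions. Theorem 3.3 shows that, when information comes in independent pieces, these patterns contain everything needed for efficient aggregation. The Gaussian method reads the part contained in the covariances, and Example 3.1 shows that this part can be negligible.

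The results have three main limits. First, some structure on the information is necessary, by Example 3.1, and the archived questions must share a common distribution. Second, Theorem 3.4 bounds the estimation error only. The approximation error of $\mathcal G_K$ depends on the model and may decrease slowly. Third, Theorem 4.2 concerns fixed $N$ and known error variance, and its estimator is not designed for fast computation. We have not determined the best dependence on $N$, nor tested the method on forecasting data.

## APPENDIX: PROOFS AND TECHNICAL DETAILS

### A.1 Proof of Lemma 3.2

Put $t_T=\sum_{i\in T}t_i$. In model (A), equation (1) shows that $e^{t\cdot L}$ is a constant multiple of $\prod_Te^{t_TS_T}$. The pieces therefore remain independent under the tilt, and the law of $S_T$ depends only on $t_T$. They remain integrable by the Cauchy–Schwarz inequality, since $M(2t)<\infty$. Hence

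$$\mathbb E_t(Y\mid\mathcal F_j)=L_j+\sum_{T\not\ni j}\mathbb E_t[S_T].$$

In model (E), let $P_{y,T}$ be the law of $S_T$ given $Y=y$. The tilted joint law of the outcome and pieces is proportional to

$$\mathbb P(Y=y)\prod_Te^{t_T\Lambda_T(s_T)}P_{y,T}(ds_T).$$

Each factor has finite mass because $M(t)<\infty$. Integrating out the pieces with $T\not\ni j$ shows that the tilted log-odds of $Y=1$ given $\mathcal F_j$ are

$$L_j+\sum_{T\not\ni j}\log\frac{\mathbb E(e^{t_T\Lambda_T}\mid Y=1)}{\mathbb E(e^{t_T\Lambda_T}\mid Y=0)}.$$

In both models the added term is a constant that involves only the $t_T$ with $j\notin T$. ∎

### A.2 Proof of Theorem 3.3

The map $\gamma\mapsto\mathbb E_s[h(L_j+\gamma)]$ is a strictly increasing bijection from $\mathbb R$ onto the range of $h$. The recursion is therefore well defined. This is true for any law of $L$ with the required moments, including an empirical one.

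We show by induction that $v_j=m(t^{(j)})$. Calibration gives $v_0=\mathbb E[Y]=m(0)$. Suppose $v_{j-1}=m(t^{(j-1)})$. The vectors $t^{(j-1)}$ and $t^{(j)}$ differ only in coordinate $j$. Lemma 3.2 thus gives a single constant $\gamma$ with

$$m(s)=\mathbb E_s[h(L_j+\gamma)]$$

for every $s$ on the segment joining them. Taking $s=t^{(j-1)}$ shows that $\gamma=\gamma_j$. Taking $s=t^{(j)}$ shows that $v_j=m(t^{(j)})$.

Next, $\mathbb E[f(L)e^{t\cdot L}]=\mathbb E[Ye^{t\cdot L}]=M(t)m(t)$. If $g(L)$ is another square-integrable solution, then the signed measure $(f-g)(l)\,\mathbb P(L\in dl)$ has a Laplace transform that vanishes on $U$. The measure is therefore zero. ∎

### A.3 Stability of the Recursion

**Lemma A.1.** *Consider a model with $Y\in[0,1]$ and $|L_j|\le B$. Fix $t$, and let $\gamma_1,\dots,\gamma_N$ be the constants in (2). Let $m'(t)$ be the result of running (2) under any other law on $[-B,B]^N$, with tilted expectations $\mathbb E'_s$. Suppose that $|\mathbb E_s[w]-\mathbb E'_s[w]|\le\zeta$ for every $j$, every $s$ between $t^{(j-1)}$ and $t^{(j)}$, and*

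$$w\in\big\{\,L_j/B,\ \ h(L_j+\gamma_j),\ \ (L_j/B)\,h(L_j+\gamma_j)\,\big\}. \tag{4}$$

*Then $|m'(t)-m(t)|\le4\zeta e^{2B\|t\|_1}$.*

*Proof.* Traverse the polygonal path $t^{(0)},\dots,t^{(N)}$ at unit speed. Its length is $\|t\|_1$. Let $\gamma_j'$ be the constants of the second recursion, and on segment $j$ put

$$H=h(L_j+\gamma_j),\qquad H'=h(L_j+\gamma'_j),\qquad \Delta=\mathbb E'_s[H']-\mathbb E_s[H].$$

By (2), $\Delta$ is continuous at the corners. Initially $|\Delta|\le\zeta$, because $\gamma_1=\gamma_1'=0$. Up to sign, the derivative of $\Delta$ is

$$\operatorname{Cov}'_s(L_j,H'-H)+\big[\operatorname{Cov}'_s(L_j,H)-\operatorname{Cov}_s(L_j,H)\big].$$

Since $h$ is increasing, $H'-H$ has constant sign. The first term is therefore at most $2B|\mathbb E'_s[H'-H]|\le2B(|\Delta|+\zeta)$ in absolute value. The second is at most $3B\zeta$, because $\mathbb E_s[H]=m(s)\in[0,1]$. Gronwall's inequality gives $|\Delta|+\frac52\zeta\le\frac72\zeta e^{2B\|t\|_1}$ at the end of the path. ∎

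### A.4 Proof of Theorem 3.4

Constants here depend only on $B$. For $\|t\|_1\le1$ the true constants satisfy $|\gamma_j|\le2B$. In (A) this holds because $\gamma_j=m(s)-\mathbb E_s[L_j]$. In (E) it holds because weights in $[e^{-B},e^B]$ change conditional odds by a factor of at most $e^{2B}$.

Let $D$ be the largest difference between the empirical and true means of the functions $e^{s\cdot L}w$. Here $\|s\|_1\le2$, and $w$ is either $1$ or one of the functions in (4), with any $j$ and any $|\gamma_j|\le2B$.

The linear forms $s\cdot L$, $L_j$ and $L_j+\gamma_j$ have coefficient vectors of bounded $\ell_1$ norm, so their Rademacher complexities are $O(\sqrt{\log(2N)/n})$. By the contraction inequality, this order is preserved under composition with a Lipschitz function. It is also preserved under bounded products, since $4ab=(a+b)^2-(a-b)^2$. Symmetrization then gives

$$\mathbb E[D]\le C\sqrt{\log(2N)/n}$$

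(see Bartlett and Mendelson, 2002, for these standard inequalities).

Both $M$ and $\hat M$ are at least $e^{-B}$ on the unit $\ell_1$ ball. Lemma A.1 therefore applies to the empirical law with $\zeta\le CD$, which proves the first bound.

The population version of (3) is

$$\iint M(s+t)\,\lambda(ds)\lambda(dt)-2\int M(t)m(t)\,\lambda(dt)=\mathcal E(g_\lambda)-\mathbb E[f(L)^2].$$

It differs from (3) by at most $K^2D+CKD$, uniformly in $\lambda$. This proves the second bound.

A square-integrable function of $L$ that is orthogonal to all $e^{t\cdot L}$ with $\|t\|_1\le1$ vanishes, as in A.2. Hence $\bigcup_K\mathcal G_K$ is dense, and $\inf_{\mathcal G_K}\mathcal E\to0$ as $K\to\infty$. The last claim follows. ∎

### A.5 Proof of Theorem 4.1

Write $\tilde M(t)=\mathbb E\,e^{t\cdot\tilde L}$. Near zero,

$$\tilde M(t)=M(t)\prod_j\mathbb E\,e^{t_j\epsilon_j},\qquad
\mathbb E\big[Ye^{t\cdot\tilde L}\big]=\tilde M(t)\,m(t).$$

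Given the error distributions, the first identity determines the law of $L$. Theorem 3.3 then determines $m$, and the second identity determines $\mathbb E(Y\mid\tilde L)$. This proves item 1. For the other items it suffices to determine the error distributions.

For item 2, boundedness of $L_j$ gives

$$\operatorname{Var}(\epsilon_j)=\lim_{s\to\infty}2s^{-2}\log\mathbb E\,e^{s\tilde L_j}.$$

For item 3 in model (A), calibration gives, for small $s$,

$$\frac{\mathbb E[(\tilde L_j-Y)e^{s\tilde L_j}]}{\mathbb E\,e^{s\tilde L_j}}=\frac d{ds}\log\mathbb E\,e^{s\epsilon_j}.$$

In model (E), let $\Lambda=L_j-\operatorname{logit}\mu_0$ and $a(s)=\mathbb E(e^{s\Lambda}\mid Y=0)$. Since $e^\Lambda$ is a likelihood ratio,

$$\frac{\mathbb E(e^{s\tilde L_j}\mid Y=1)}{\mathbb E(e^{s\tilde L_j}\mid Y=0)}=\frac{a(s+1)}{a(s)}$$

for small $s$. The right side is analytic on $\mathbb R$, so it is determined for all $s$. Starting from $a(0)=1$, we obtain $a(1),a(2),\dots$. These are the moments of the bounded variable $e^\Lambda$ given $Y=0$, and they determine its conditional law. Multiplying that law by $e^\Lambda$ gives the law given $Y=1$. The track record also gives $\mu_0$. The law of $L_j$ is thus determined, and so is that of $\epsilon_j$. ∎

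### A.6 Proof of Theorem 4.2

Constants and $o(1)$ terms may depend on $N$, $B$ and $\sigma$, but not on the model. We use three classical facts. See DeVore and Lorentz (1993) for the first two, which are due to Bernstein. The third is Hahn–Banach duality, used in this form by Cai and Low (2011).

- **(P1)** If a polynomial $p$ of degree at most $k$ satisfies $|p|\le1$ on $[-1,1]$, then $|p(z)|\le(1+2|z|)^k$ for all $z\in\mathbb C$. In particular, its coefficients are at most $3^k$ in modulus.
- **(P2)** Let $E_k(w)$ be the uniform distance on $[-B,B]$ from $w$ to the polynomials of degree at most $k$. If $w$ is analytic and bounded by one on a complex neighborhood of the interval, then $E_k(w)\le C\rho^{-k}$, where $C$ and $\rho>1$ depend only on the interval and the neighborhood. If $E_k(w)^{1/k}\to0$, then $w$ extends to an entire function.
- **(P3)** For continuous $w$ there are probability laws $\nu,\nu'$ on $[-B,B]$ with the same first $k$ moments and $\int w\,d(\nu-\nu')=2E_k(w)$.

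**Lemma A.2.** *Let $F(z)=\int e^{z\cdot l}\lambda(dl)$, where $\lambda$ is a signed measure on $[-B,B]^N$ with total variation norm at most $2$. Let $u=\log(1/\delta)$, and suppose $|F|\le\delta$ on the real cube $\|t\|_\infty\le\sqrt{u/\log u}$. Then for each fixed $A\ge1$, as $\delta\to0$,*

$$|F(z)|\le\delta^{1-o(1)}\qquad\text{for all }z\in\mathbb C^N\text{ with }\|z\|_\infty\le A\sqrt u.$$

*Proof.* Let $k=\lceil3u/\log u\rceil$, and let $p$ be the Taylor polynomial of $F$ of total degree less than $k$. On the stated polydisc, for large $u$,

$$|F-p|\le2\sum_{i\ge k}\frac{(NBA\sqrt u)^i}{i!}\le4\Big(\frac{eNBA\sqrt u}k\Big)^k\le\delta.$$

Thus $|p|\le2\delta$ on the cube. Applying (P1) in each coordinate gives

$$|p(z)|\le2\delta\big(1+2A\sqrt{\log u}\big)^{Nk}=\delta^{1-o(1)}.\qquad∎$$

**Upper bounds.**

*Step 1: the estimator.* Let $r=\sqrt{\log n/\log\log n}$ and

$$\hat M(z)=\frac1n\sum_{i=1}^n\exp\Big(z\cdot\tilde L^i-\frac{\sigma^2}2\sum_jz_j^2\Big).$$

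This is unbiased for $M(z)$. Choose a model $P'\in\mathcal P$ whose function $M'$ minimizes $\sup_{[-r,r]^N}|\hat M-M'|$ to within $1/n$. The choice can be made from a countable dense subfamily, and is then measurable. Put $\hat f=f_{P'}$.

Fix an integer $q\ge1$. On $\|z\|_\infty\le r+1$, each summand has $2q$-th absolute moment at most $e^{O(r^2)}=n^{o(1)}$. The Marcinkiewicz–Zygmund inequality gives

$$\mathbb E|\hat M(z)-M(z)|^{2q}\le n^{-q+o(1)}.$$

By the sub-mean-value inequality, the supremum of $|\hat M-M|^{2q}$ on $[-r,r]^N$ is at most its integral over this polydisc. Now fix $0<\kappa\le1/8$ and take $q>1/(2\kappa)$. Markov's inequality shows that, for large $n$ and with probability at least $1-1/n$,

$$|M-M'|\le\delta:=n^{-1/2+\kappa}\qquad\text{on }[-r,r]^N.$$

We work on this event. Lemma A.2 and Cauchy's estimate give, for all $i\ge0$ and $t\in[-r,r]^N$,

$$\big|\mathbb E_P[L_j^ie^{t\cdot L}]-\mathbb E_{P'}[L_j^ie^{t\cdot L}]\big|\le i!\,\delta^{1-o(1)}. \tag{5}$$

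*Step 2: from predictions to outcomes.* Apply Lemma A.1 to $P$ and $P'$. By Theorem 3.3, $m'$ is the tilted mean outcome under $P'$. On the cube, $M$ and $M'$ lie between $e^{-NBr}$ and $e^{NBr}$.

In (A), the functions (4) are polynomials of degree at most two with bounded coefficients. By (5) we may take $\zeta=e^{O(r)}\delta^{1-o(1)}$.

In (E), $h(z+\gamma)$ is analytic and bounded by one on $|\operatorname{Im}z|\le\pi/2$, for every real $\gamma$. Approximating it by a polynomial of degree $k$ and using (P1), (P2) and (5), we may take

$$\zeta=e^{O(r)}\big(\rho^{-k}+C^k(k+1)!\,\delta^{1-o(1)}\big).$$

Choose $k=\lfloor\log n/(4\log\log n)\rfloor$. The second term is then at most $n^{-1/8+o(1)}$, and $r=o(k)$.

Write $Q(z)=\mathbb E_P[Ye^{z\cdot L}]$, so that $Q=Mm$ at real arguments, and define $Q'$ likewise. Lemma A.1 now shows that $|M-M'|$ and $|Q-Q'|$ are at most $\delta_1$ on $[-r,r]^N$, where

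$$\delta_1=n^{-1/2+\kappa+o(1)}\ \text{ in (A)},\qquad
\delta_1=\exp\Big(-\frac{c\log n}{\log\log n}\Big)\ \text{ in (E)}.$$

*Step 3: the aggregator.* Let $G$ be a standard normal vector and put $Z=(x+\mathrm i\sigma G)/\sigma^2$. Since

$$\mathbb E\,e^{Z\cdot l}=\exp\Big(\frac{x\cdot l}{\sigma^2}-\frac{\|l\|_2^2}{2\sigma^2}\Big),$$

Bayes' rule gives $f_P(x)=\mathbb E[Q(Z)]/\mathbb E[M(Z)]$, and similarly for $P'$.

Let $u=\log(1/\delta_1)$, and suppose $\|x\|_\infty\le B+2\sigma\sqrt u$. Both denominators are at least $e^{-O(\sqrt u)}$. Since $u\le\log n$, Lemma A.2 applies to $M-M'$ and $Q-Q'$. It bounds them by $\delta_1^{1-o(1)}$ at $Z$ whenever $\|G\|_\infty\le2\sqrt u$. The complementary event has probability at most $2N\delta_1^2$, and all four transforms are always at most $e^{O(\sqrt u)}$ in modulus at $Z$. Consequently,

$$|f_P(x)-f_{P'}(x)|\le\delta_1^{1-o(1)}.$$

A new report falls outside this range of $x$ with probability at most $2N\delta_1^2$. Both aggregators take values in $[0,1]$, so the risk is at most $\delta_1^{2-o(1)}+1/n$. The estimator does not depend on $\kappa$, which may be taken arbitrarily small. Both upper bounds follow.

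**Lower bounds.** We use Le Cam's two-point argument. Suppose the archive laws under $P$ and $P'$ are within total variation distance $1/2$. Let $\omega$ be the measure whose density is the minimum of the two densities of $\tilde L$. Since $(a-b)^2+(a-b')^2\ge(b-b')^2/2$, every estimator has risk at least

$$\frac18\int(f_P-f_{P'})^2\,d\omega \tag{6}$$

under one of the two models.

In (A), let $Y=L_1=\dots=L_N$ be Bernoulli with parameter $1/2$ or $1/2+1/(4\sqrt n)$. Even with outcomes included, the relative entropy between the archives is at most $1/4$. By Pinsker's inequality, their total variation distance is below $1/2$. The log-odds of the two efficient aggregators differ by at least $1/\sqrt n$. On $[0,1]^N$ those log-odds are bounded and the density of $\omega$ is bounded below. Hence (6) is at least $c/n$.

In (E), let there be one piece $S\in[-B,B]$, known to everyone, with $\mathbb P(Y=1\mid S)=h(S)$. Then every score equals $S$. Give $S$ the laws $\nu$ and $\nu'$ supplied by (P3) for $w=h$. The logistic function has poles, so (P2) gives an $a>0$ with $E_k(h)\ge a^k$ for infinitely many $k$.

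Relative to $\mathcal N(0,\sigma^2I)$, the density of $\tilde L$ is

$$\int e^{\tau sW-\tau^2s^2/2}\,\nu(ds),\qquad \tau=\frac{\sqrt N}\sigma,\quad W=\frac{\sum_jx_j}{\sigma\sqrt N}.$$

Expand it in Hermite polynomials of $W$. The terms of degree at most $k$ agree under $\nu$ and $\nu'$. For large $k$, the total variation distance between the two laws of $\tilde L$ is therefore at most

$$\Big(\sum_{i>k}\frac{(\tau B)^{2i}}{i!}\Big)^{1/2}\le k^{-k/3}.$$

Take $n=\lfloor k^{k/3}/2\rfloor$. The archives are then within distance $1/2$, and $k\sim3\log n/\log\log n$.

The mean of each efficient aggregator under its own model is $\mathbb P(Y=1)$, and these means differ by $2E_k(h)$. Thus, for infinitely many $k$,

$$\int|f_P-f_{P'}|\,d\omega\ge2E_k(h)-k^{-k/3}\ge a^k.$$

By the Cauchy–Schwarz inequality, (6) is at least $a^{2k}/8\ge\exp(-C\log n/\log\log n)$. ∎
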